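\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mb}{\mathbf}
\newcommand{\ms}{\boldsymbol}
\newcommand{\FNP}{\mathsf{FNP}}
\newcommand{\TP}{\mathsf{TP}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Sharp Boundary for Adaptive False Negative Control\\ in Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A selection rule controls the false negative proportion (FNP) efficiently if it misses at most a prescribed fraction of the relevant predictors and selects no more than an oracle threshold at a slightly stricter level. We determine how strong the effects must be for this to be possible. Suppose that $p^{1-\eta}$ of $p$ predictors are relevant, with standardized effects of size at least $\sqrt{2r\log p}$. Jeng and Chen require $r$ to exceed a constant that depends on the sample size and the design. Later guarantees require $r>2\eta-1$ even for independent statistics. Under the design conditions of Jeng and Chen, we give an adaptive procedure that succeeds whenever $r>r^*(\eta)$, and we prove that no procedure succeeds when $r<r^*(\eta)$. The boundary $r^*$ is the value of an extremal problem for subharmonic functions. It is zero for $\eta\le 1/2$. For $\eta>1/2$ it lies strictly between the detection boundary and $2\eta-1$, and it is asymptotic to $(2/\pi)(2\eta-1)$ as $\eta\downarrow1/2$. The same boundary governs consistent estimation of the number of relevant predictors.
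\end{abstract}

\section{Introduction}

The data in this paper follow the regression model
\begin{equation}\label{model}
\mb y=\mb X\ms\beta+\ms\varepsilon,\qquad \ms\varepsilon\sim\mathcal N_n(0,\sigma^2\mb I),
\end{equation}
where $\sigma$ is known and the rows of $\mb X\in\R^{n\times p}$ are independent $\mathcal N_p(0,\ms\Sigma)$ vectors, independent of $\ms\varepsilon$. The precision matrix $\ms\Theta=\ms\Sigma^{-1}$ is unknown and has at most $s_{max}$ non-zero off-diagonal entries per row. Write $I_1$ for the support of $\ms\beta$, $I_0$ for its complement, and $s=|I_1|$. Sparsity and effect size are calibrated by constants $\eta\in(0,1)$ and $r>0$:
\begin{equation}\label{calib}
s=p^{1-\eta+o(1)},\qquad
\mu_{min}:=\min_{j\in I_1}\frac{\sqrt n|\beta_j|}{\sigma\sqrt{\ms\Theta_{jj}}}\ge\sqrt{2r\log p}.
\end{equation}
The non-zero coefficients are otherwise arbitrary in sign and size.

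The false negative proportion of a selected set $\hat I$ is $\FNP(\hat I)=|I_1\setminus\hat I|/s$. A screening study needs $\FNP\le\epsilon$ for a chosen $\epsilon$. Selecting everything achieves this, so the real task is to stop selecting once the target has been met. When $r<\eta$, the weakest relevant predictors are far outnumbered by irrelevant ones with similar test statistics. They must then be counted without being identified.

Jeng and Chen \cite{JC} introduced the FNC-Reg procedure for this problem. Their main result (Theorem 3.1) gives $P(\FNP\le\epsilon)\to1$ when
\[
r>\gamma^*=\max\Big\{2\eta-\min\Big(1,\frac{\log(n/s_{max})}{2\log p}\Big),\ 2-2\eta-\frac{\log n}{2\log p}\Big\}.
\]
The two terms come from the dependence and the residual bias of the debiased Lasso. One always has $\gamma^*\ge2\eta-1$, and $\gamma^*\ge1/2$ if $n\le p$ and $s_{max}\ge1$. The strongest later result known to us is due to Jeng, Hu, Sun and Li \cite{JHSL}, who build on \cite{J23}. For exactly Gaussian statistics with mean absolute correlation $p^{-\varkappa}$, $0\le\varkappa\le1$, they obtain efficient FNP control when $r>\min\{\eta,2\eta-\varkappa\}$. At best this is $r>2\eta-1$, the region in which the estimator of $s$ by Meinshausen and Rice \cite{MR} is consistent under independence.

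Cai, Jin and Low \cite{CJL} showed that, for independent statistics whose non-zero means are all \emph{equal}, $s$ can be estimated down to the detection boundary of \cite{Ing,DJ}. For unequal means they provide a lower confidence bound. Carpentier and Verzelen \cite{CV1,CV2} derived minimax rates for testing and estimating sparsity. Those rates hold up to constant factors and so do not locate a boundary in $r$.

We find the exact boundary $r^*(\eta)$ for the class \eqref{calib}. There are three gains over the results above.
\begin{enumerate}
\item Under the design conditions of \cite{JC}, bias and dependence have no effect on the boundary, which involves neither $n$ nor $s_{max}$. Any $r>0$ suffices when $\eta\le1/2$.
\item The condition $r>2\eta-1$ is not necessary, since $r^*(\eta)<2\eta-1$ for every $\eta>1/2$. This is an improvement for independent statistics too.
\item Below $r^*(\eta)$, every rule that controls FNP must sometimes select polynomially more predictors than are needed, and $s$ cannot be estimated consistently. As $r^*$ exceeds the detection boundary, the conclusion of \cite{CJL} does not extend to unequal effects.
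\end{enumerate}

Section \ref{sec:est} constructs the test statistics, the boundary and the estimator of FNP. Section \ref{sec:control} gives the selection procedure and the matching lower bound. Section \ref{sec:num} compares the conditions numerically, and Section \ref{sec:disc} discusses their scope. The theorems are proved in Section \ref{sec:proofs} and the supporting lemmas in the Appendix. Throughout,
\[
N=\log p,\qquad L=\sqrt{2\log p},\qquad D=\lceil\log p\rceil,
\]
$Z$ is standard normal with density $\phi$, and $\zeta=x+iy$ is a complex variable.

\section{False Negative Proportion Estimation}\label{sec:est}

\subsection{Test Statistics Based on a Randomized Debiased Lasso}

The remainder term of the debiased Lasso \cite{JM,vdG,ZZ} is small, but it depends on the Gaussian term. We remove this dependence by splitting the response with external noise, a device from selective inference \cite{RY,LDWR}. Draw $\ms\xi\sim\mathcal N_n(0,\sigma^2\mb I)$ independently of the data and put
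\[
\mb y^{(1)}=\mb y+N^{1/4}\ms\xi,\qquad \mb y^{(2)}=\mb y-N^{-1/4}\ms\xi .
\]
The two responses have independent errors, with variances $\sigma_1^2=\sigma^2(1+N^{1/2})$ and $\sigma_2^2=\sigma^2(1+N^{-1/2})$. Let $\hat{\ms\beta}$ be the Lasso estimate from $\mb y^{(1)}$, and let $\hat{\ms\Theta}$ be the nodewise Lasso estimate of $\ms\Theta$. With $\hat{\ms\Sigma}=\mb X^T\mb X/n$ and $\hat{\ms\Omega}=\hat{\ms\Theta}\hat{\ms\Sigma}\hat{\ms\Theta}^T$, define
\begin{equation}\label{z}
\hat{\mb b}=\hat{\ms\beta}+n^{-1}\hat{\ms\Theta}\mb X^T(\mb y^{(2)}-\mb X\hat{\ms\beta}),\qquad
z_j=\frac{\sqrt n\,\hat b_j}{\sigma_2\hat{\ms\Omega}_{jj}^{1/2}} .
\end{equation}
Given $(\mb X,\mb y^{(1)})$, the vector $\mb z$ is exactly Gaussian. Its covariance is the correlation matrix $\mb K$ of $\hat{\ms\Omega}$, which is observed. We work under conditions A1)--A3) of \cite{JC}, restated in Appendix \ref{app:lasso}. They make the means of the null statistics small, though not zero.

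To measure dependence, let $\rho=\rho(\mb K)$ be the smallest positive multiple of $1/D$ such that every row of $\mb K$ has at most $D$ entries exceeding $\rho$ in absolute value.

\subsection{The Boundary}

Put $\alpha_0=\eta-1/2$ and $\alpha_1=(1-\eta)/2$. Let $\mathcal H_\eta$ be the set of subharmonic functions $h$ on $\CC$ such that
\[
\text{(H1)}\ \ h\le0\text{ on }\R,\qquad
\text{(H2)}\ \ h(\zeta)\le|\zeta|^2-\alpha_0,\qquad
\text{(H3)}\ \ h(\zeta)\le y^2+\alpha_1 .
\]
Define
\begin{equation}\label{rstar}
r^*(\eta)=\inf\{x^2:\ x\in\R,\ h(x)=0\text{ for some }h\in\mathcal H_\eta\}.
\end{equation}

To motivate this, suppose that $\sum_jf(z_j)$ is used to count signals. The function $g(x)=Ef(Lx+Z)$ extends to an entire function, so $h=N^{-1}\log|g|$ is subharmonic. Condition (H1) says that no signal is grossly over-counted. Conditions (H2) and (H3) say that the fluctuations caused by the nulls and by the signals are below $s$. The equation $h(x)=0$ says that a signal of size $Lx$ is counted.

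\begin{theorem}\label{thm:boundary}
For $\eta\le1/2$, $r^*(\eta)=0$. For $1/2<\eta<1$,
\begin{equation}\label{bounds}
\frac2\pi(2\eta-1)\le r^*(\eta)\le
\begin{cases}
(1-2/\pi^2)(2\eta-1),&\eta\le\pi^2/(\pi^2+2),\\[2pt]
\big(\sqrt\eta-\sqrt{2(1-\eta)}/\pi\big)^2,&\eta>\pi^2/(\pi^2+2),
\end{cases}
\end{equation}
and the upper bound is strictly less than $2\eta-1$. For $\eta>2/3$, also $r^*(\eta)\ge\big(\sqrt\eta-\sqrt{(1-\eta)/2}\big)^2$. Finally,
\[
r^*(\eta)\sim\frac2\pi(2\eta-1)\ \text{ as }\eta\downarrow\tfrac12,\qquad
1-r^*(\eta)\sim\frac2\pi\sqrt{2(1-\eta)}\ \text{ as }\eta\uparrow1 .
\]
\end{theorem}

The detection boundary equals $\eta-1/2$ for $1/2<\eta\le3/4$ and $(1-\sqrt{1-\eta})^2$ for $\eta>3/4$. The two lower bounds place $r^*$ strictly above it. For $\eta>3/4$ this follows from $1-\sqrt\eta\le0.27\sqrt{1-\eta}<(1-2^{-1/2})\sqrt{1-\eta}$.

\subsection{Approximating FNP by Filtered Counts}

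For $t\ge0$ let $\iota_t(u)=1_{\{|u|>t\}}$ and
\[
R(t)=\sum_{j=1}^p\iota_t(z_j),\qquad \TP(t)=\sum_{j\in I_1}\iota_t(z_j),\qquad \FNP(t)=1-\TP(t)/s .
\]
In \cite{JC,JHSL}, $\TP(t)$ is estimated by subtracting the expected null count from $R(t)$. Even under independence, the null count fluctuates by more than $s$ when $t/L$ is a constant below $\sqrt{2\eta-1}$. We therefore replace $\iota_t$ by a function that is much quieter on nulls and has nearly the same mean on signals. Linear statistics with oscillating kernels were used for dense signals in \cite{Jin,CV1}.

Let $\mathcal L$ be the space of functions $F$ with $E|F(\mu+Z)|^2<\infty$ for all $\mu\in\R$. With $\mathrm{He}_l$ the Hermite polynomials, set
\[
c_l(\mu)=\frac{E\,F(\mu+Z)\mathrm{He}_l(Z)}{\sqrt{l!}},\qquad
\|F\|_{\mu,\rho}^2=\sum_{l\ge0}\rho^l|c_l(\mu)|^2\quad(0<\rho\le1).
\]
This norm increases with $\rho$, and $\|F\|^2_{\mu,1}=E|F(\mu+Z)|^2$. Call a real $f\in\mathcal L$ a \emph{$(t,S)$-filter} if
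\begin{align}
\sup_{|\mu|\le N^{1/4}}\big\{Dp\|f\|_{\mu,1}^2+p^2\|f\|_{\mu,\rho}^2\big\}&\le S^2N^{-5},\label{F0}\\
\sup_{\mu\in\R}\big\{DS\|f-\iota_t\|_{\mu,1}^2+S^2\|f-\iota_t\|_{\mu,\rho}^2\big\}&\le S^2N^{-5}.\label{F1}
\end{align}
These are convex constraints on $f$, and they involve only $p,\rho,t$ and $S$.

Let $\mathbb T=\{0,1/N,2/N,\dots\}\cap[0,3L]$. Let $\mathcal A$ be the set of pairs $(u,S)$, with $u\in\mathbb T$ and $S\in\{1,2,4,\dots\}\cap[1,p]$, for which a filter exists. Fix any one filter $f_{u,S}$ for each pair. As in \cite{MR}, we take the largest of several lower estimates:
\begin{equation}\label{TPhat}
\widehat\TP(t)=\max\Big\{R(\max(t,3L)),\ \max_{(u,S)\in\mathcal A,\ u\ge t}\Big[\sum_{j=1}^pf_{u,S}(z_j)-S\Big]\Big\}.
\end{equation}
An empty maximum is ignored. Put $\hat s=\widehat\TP(0)$ and $\widehat\FNP(t)=1-\widehat\TP(t)/\hat s$, with $0/0=0$. None of these quantities uses $\eta$ or $r$.

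\begin{theorem}\label{thm:est}
Let $\mb z\sim\mathcal N_p(\mb m,\mb K)$, where $\mb K$ is a correlation matrix with $\rho(\mb K)\to0$. Assume that $|m_j|\le N^{1/4}$ on $I_0$, that $|m_j|\ge\sqrt{2r\log p}$ on $I_1$, and that $s=p^{1-\eta+o(1)}$. If $r>r^*(\eta)$, then with probability tending to one
\begin{equation}\label{unif}
|\hat s/s-1|\le2N^{-1/3}\qquad\text{and}\qquad
\sup_{t\ge0}\big|\widehat\FNP(t)-\FNP(t)\big|\le4N^{-1/3}.
\end{equation}
\end{theorem}

The theorem covers independent statistics. It also allows all correlations to tend to zero arbitrarily slowly, in which case the condition of \cite{JHSL} becomes $r>\eta$.

\section{FNP Control at a User-Specified Level}\label{sec:control}

\subsection{The Filtered Procedure}

For $\epsilon\in(0,1)$, the procedure is as follows.
\begin{enumerate}
\item Compute $\mb z$ by \eqref{z}, and compute $\rho(\mb K)$.
\item Compute $\widehat\FNP$ from \eqref{TPhat}.
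\item Set $t^*=\sup\{t\ge0:\widehat\FNP(t)\le\epsilon-N^{-1/4}\}$, with $\sup\emptyset=0$.
\item Select the predictors with $|z_j|>t^*$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Consider model \eqref{model} under A1)--A3) and \eqref{calib}. If $r>r^*(\eta)$, then \eqref{unif} holds with probability tending to one, and
\begin{equation}\label{control}
P\big(\epsilon-2(\log p)^{-1/4}\le\FNP(t^*)\le\epsilon\big)\to1 .
\end{equation}
\end{theorem}

The upper inequality in \eqref{control} is the conclusion of \cite[Theorem 3.1]{JC}, now under $r>r^*(\eta)$ in place of $r>\gamma^*$. The lower inequality gives efficiency. It implies that, for every $\delta\in(0,\epsilon)$,
\begin{equation}\label{eff}
P\big(R(t^*)\le\min\{R(t):\FNP(t)\le\epsilon-\delta\}\big)\to1 .
\end{equation}
The theorem holds along every sequence of coefficient vectors that satisfies its conditions. It is therefore uniform over classes such as $\mathcal B_p$ below.

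\subsection{Optimality of the Condition on Effect Size}

The next result applies to all procedures, including randomized ones and ones that know $\eta$, $r$ and $\ms\Sigma$. It allows $n$ to be much smaller than $p$.

\begin{theorem}\label{thm:lower}
Let $\ms\Sigma=\mb I$, $1/2<\eta<1$, $0<r<r^*(\eta)$, $0<\epsilon<1$ and $p^{1-\eta}\log p=o(n)$. There are constants $C_1>1$ and $\delta>0$ such that the following hold for
\[
\mathcal B_p=\{\ms\beta:\ p^{1-\eta}\le s\le C_1p^{1-\eta},\ \mu_{min}\ge\sqrt{2r\log p}\}.
\]
\begin{enumerate}
\item[(i)] Every estimator $\tilde s$ has $\liminf_p\sup_{\ms\beta\in\mathcal B_p}P_{\ms\beta}(|\tilde s/s-1|>\delta)\ge1/2$.
\item[(ii)] Let $\hat I$ be a selection rule with $\inf_{\ms\beta\in\mathcal B_p}P_{\ms\beta}(\FNP(\hat I)\le\epsilon)\to1$. Then there is a sequence $\ms\beta\in\mathcal B_p$, with at least $(1-\epsilon+\delta)s$ coefficients equal to $4\sigma L/\sqrt n$, along which
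\[
P_{\ms\beta}\big(|\hat I|>p^{1-r^*(\eta)}\big)\to1 .
\]
\end{enumerate}
\end{theorem}

Under A3), for the vectors in (ii), the threshold $3L$ has no false positives and has $\FNP\le\epsilon-\delta$ with probability tending to one. It selects at most $s$ predictors. The rule $\hat I$ selects more by a factor of at least $p^{\eta-r^*(\eta)}/C_1$, where $\eta-r^*(\eta)>1-\eta$. Hence no rule combines FNP control with the size guarantee \eqref{eff} below the boundary.

\section{Numerical Comparison of the Conditions}\label{sec:num}

Table \ref{tab} evaluates the conditions on $r$. The entries for $r^*$ are the bounds of Theorem \ref{thm:boundary}, rounded outwards.

\begin{table}[h]
\centering
\caption{Critical values of $r$. The first row is the smallest $\gamma^*$ over $n\le p$ and $s_{max}\ge1$.}\label{tab}
\medskip
\begin{tabular}{l|cccc}
\hline
&$\eta=0.3$&$\eta=0.6$&$\eta=0.75$&$\eta=0.9$\\ \hline
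Regression \cite{JC}&0.9&0.7&1.0&1.3\\
Independent statistics \cite{JHSL,MR}&0&0.2&0.5&0.8\\
$r^*(\eta)$&0&$[0.127,0.160]$&$[0.318,0.399]$&$[0.525,0.651]$\\
Detection \cite{DJ,Ing}&0&0.1&0.25&0.468\\ \hline
\end{tabular}
\end{table}

\section{Conclusion and Discussion}\label{sec:disc}

With effects of unequal size, efficient FNP control and consistent estimation of $s$ share one phase boundary. It is the same in regression with $n\ll p$ as with $n\gg p$. The upper and lower bounds meet because both reduce to the extremal problem \eqref{rstar}.

Several questions remain. We have no closed form for $r^*(\eta)$ when $1/2<\eta<1$, and we do not treat $r=r^*(\eta)$. In particular, effects of order $o(\sqrt{\log p})$ are not covered, although \cite{JHSL,Jin} handle some of them for dense signals with exactly centred nulls. The result of \cite{JHSL} also applies to strongly correlated statistics, which Theorem \ref{thm:est} excludes. Finally, our results are asymptotic. The filters are specified by infinite-dimensional convex constraints, the logarithmic margins are not tuned, and we make no claim about performance at moderate $p$.

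\section{Proofs}\label{sec:proofs}

The letters $C$ and $c$ denote positive constants that do not depend on $p$ and may change between occurrences. Write $a^*=\sqrt{r^*(\eta)}$. Standard facts on subharmonic functions can be found in \cite{Ran}. We often use the extended maximum principle: a subharmonic function that is bounded above on a domain contained in a half-plane is at most the supremum of its upper limits at finite boundary points.

\subsection{Proof of Theorem \ref{thm:boundary}}

If $\eta\le1/2$, then $0\in\mathcal H_\eta$ and $r^*=0$. Let $\eta>1/2$. The first lemma, proved in Appendix \ref{app:H}, describes the extremal function.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[(a)] $\mathcal H_\eta$ has a largest element $H$. It satisfies $H(\zeta)\le|y|+y^2$, and $H(\zeta/\lambda)\le(y^2+\alpha_1)/\lambda$ for $\lambda\ge1$.
\item[(b)] $H$ is a non-decreasing function of $|x|$ and of $|y|$. Hence $H(x)<0$ for real $|x|<a^*$, and $H(\zeta)\ge0$ whenever $|x|>a^*$.
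\item[(c)] If a subharmonic $h$ satisfies (H2) everywhere and (H3) on the line $x=\sqrt\eta$, then $h(\zeta)\le y^2+\alpha_1-(\sqrt\eta-x)^2$ for $\sqrt\eta/2\le x\le\sqrt\eta$.
\item[(d)] Let $0<a<\min(a^*,\sqrt\eta)$. If a subharmonic $h$ satisfies (H2) everywhere, and (H1) and (H3) for $|x|\ge a$, then $h\in\mathcal H_\eta$.
\end{enumerate}
\end{lemma}

The next two lemmas solve the limiting problems for $\eta\downarrow1/2$ and $\eta\uparrow1$. They are proved in Appendices \ref{app:U} and \ref{app:V}.

\begin{lemma}\label{lem:U}
Let $A=2/\sqrt\pi$. Among subharmonic functions that are at most $|\zeta|^2-1$ on $\CC$ and at most $0$ on $\R$, there is a largest one, $U$. It is locally Lipschitz with $|\nabla U|\le C(1+|\zeta|)$. On $\R$ it vanishes exactly when $|x|\ge A$.
\end{lemma}

\begin{lemma}\label{lem:V}
There are a continuous subharmonic function $V$ on $\CC$ and a domain $\mathcal D$ with the following properties.
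\begin{enumerate}
\item[(a)] $V$ is harmonic on $\mathcal D$. Outside $\mathcal D$ it equals $0$ at real points and $y^2+1$ at other points.
\item[(b)] On $\R$, $V$ is non-decreasing and vanishes exactly on $[-2/\pi,\infty)$. Also $V(x)+x^2\to1$ as $x\to-\infty$.
\item[(c)] $y^2+V(x)\le V(x+iy)\le y^2+1-\min(x,0)^2$.
\end{enumerate}
\end{lemma}

\emph{Upper bound.} Let $2\eta-1<u^2\le\eta$ with $u>0$, and put $w=u^2/2-\alpha_0\in(0,\alpha_1]$. The function $h(\zeta)=wV((\zeta-u)/\sqrt w)$ satisfies (H1) and $h\le y^2+w-(u-x)_+^2$. Since $x^2+(u-x)_+^2\ge u^2/2$, it belongs to $\mathcal H_\eta$. Therefore
\begin{equation}\label{ub}
a^*\le u-\frac2\pi\sqrt w=u-\frac{\sqrt2}{\pi}\sqrt{u^2-(2\eta-1)} .
\end{equation}
The right side starts from $\sqrt{2\eta-1}$ and decreases strictly until $u^2=(2\eta-1)/(1-2/\pi^2)$. Minimizing subject to $u^2\le\eta$ gives the upper bound in \eqref{bounds} and its strictness.

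\emph{Lower bounds.} By Lemma \ref{lem:U}, $H(\sqrt{\alpha_0}\zeta)/\alpha_0\le U(\zeta)$. Hence $r^*\ge A^2\alpha_0=(2/\pi)(2\eta-1)$. If $\eta>2/3$, the interval $[\sqrt\eta/2,\sqrt\eta-\sqrt{\alpha_1})$ is non-empty, and $H<0$ on it by Lemma \ref{lem:H}(c). Part (b) then gives $a^*\ge\sqrt\eta-\sqrt{\alpha_1}$.

\emph{The limit $\eta\downarrow1/2$.} Fix $\kappa>0$. Let $\omega$ be a smooth, compactly supported radial function with values in $[0,1]$ that equals one for $|\zeta|\le2$. If $\omega$ varies slowly enough as a function of $\log|\zeta|$, then $|2\nabla\omega\cdot\nabla U+U\Delta\omega|\le2\kappa$. Thus $h=\omega U+\kappa y^2$ is subharmonic. It satisfies
\[
h\le0\text{ on }\R,\qquad h(A)=0,\qquad h\le(1+\kappa)|\zeta|^2-1,\qquad h\le\kappa y^2+C_\kappa .
\]
Once $C_\kappa\alpha_0\le\alpha_1$, the function $\alpha_0h(\zeta/\sqrt{(1+\kappa)\alpha_0})$ lies in $\mathcal H_\eta$. Then $r^*\le(1+\kappa)A^2\alpha_0$.

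\emph{The limit $\eta\uparrow1$.} Put $\tilde H(\zeta)=H(\sqrt\eta+\sqrt{\alpha_1}\zeta)/\alpha_1$ and $x_1=\sqrt\eta/(2\sqrt{\alpha_1})$, so that $x_1\to\infty$. By (H1) and (H3), $\tilde H\le V$ outside $\mathcal D$. On $\mathcal D\cap\{x>-x_1\}$, the difference $\tilde H-V$ is subharmonic and at most $1-V(-x_1)$. On the line $x=-x_1$ it is at most $1-x_1^2-V(-x_1)=o(1)$, by Lemmas \ref{lem:H}(c) and \ref{lem:V}. The maximum principle gives $\tilde H\le V+o(1)$ for $x>-x_1$. So $\tilde H(x)<0$ eventually, for each fixed $x<-2/\pi$. Together with \eqref{ub} at $u=\sqrt\eta$, this yields $a^*=\sqrt\eta-(2/\pi+o(1))\sqrt{\alpha_1}$. Squaring completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:est}}

The main step is the existence of filters, proved in Appendix \ref{app:filter}.

\begin{lemma}\label{lem:filter}
Let $1/2<\eta<1$ and $a^*<a<1$. There are constants $c\in(0,1-\eta)$ and $d_0,\rho_0>0$ such that, for large $p$ and every $t\in[aL,3L]$, some real $f\in\mathcal L$ satisfies
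\begin{align*}
\|f\|_{\mu,1}^2&\le p^{1-2\eta-c},&\|f\|_{\mu,\rho_0}^2&\le p^{-3}&&\text{for }|\mu|\le d_0L,\\
\|f-\iota_t\|_{\mu,1}^2&\le p^{1-\eta-c},&\|f-\iota_t\|_{\mu,\rho_0}^2&\le p^{-c}&&\text{for all }\mu\in\R.
\end{align*}
\end{lemma}

If $\eta>1/2$, put $\eta_1=\eta$. Otherwise choose $\eta_1\in(1/2,1)$ with $2\eta_1-1<r$. In both cases Theorem \ref{thm:boundary} allows us to fix $a>0$ with $r^*(\eta_1)<a^2<\min(r,1)$. Apply Lemma \ref{lem:filter} with $\eta_1$, and let $S_0$ be a power of two in $[p^{1-\eta_1-c/3},2p^{1-\eta_1-c/3}]$. For large $p$ we have $\rho\le\rho_0$ and $N^{1/4}\le d_0L$. Substitution in \eqref{F0} and \eqref{F1} gives
\begin{equation}\label{S0}
S_0\le s/N\qquad\text{and}\qquad(u,S_0)\in\mathcal A\ \text{ for all }u\in\mathbb T\cap[aL,3L].
\end{equation}

We claim that each of the following events has probability tending to one.
\begin{enumerate}
\item[(E1)] $|\sum_jf_{u,S}(z_j)-\TP(u)|\le\max(s,S)/N$ for all $(u,S)\in\mathcal A$.
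\item[(E2)] Each cell $(k/N,(k+1)/N]$, $k\ge0$, contains at most $sN^{-1/3}$ of the $|z_j|$ with $j\in I_1$.
\item[(E3)] $\max_{j\in I_0}|z_j|\le3L$ and $\TP(aL)\ge s-s/N$.
\end{enumerate}
The difference in (E1) equals $\sum_{I_0}f_{u,S}(z_j)+\sum_{I_1}(f_{u,S}-\iota_u)(z_j)$. By \eqref{F0}, \eqref{F1} and inequality \eqref{second} of Appendix \ref{app:hermite}, its second moment is at most $4\max(s,S)^2N^{-5}$. Since $|\mathcal A|=O(N^{5/2})$, (E1) fails with probability $O(N^{-1/2})$.

For (E2), suppose that $|\mb K_{ij}|\le\rho\le1/2$. Then $z_i+z_j$ and $z_i-z_j$ have variance at least one, so $|z_i|$ and $|z_j|$ share a cell with probability at most $C/N$. The sum of the squared cell counts thus has mean at most $Ds+Cs^2/N$, and Markov's inequality applies. Event (E3) follows from Gaussian tail bounds, $a^2<r$ and Markov's inequality.

Now assume (E1)--(E3). Every term in \eqref{TPhat} is at most $\TP(t)+s/N$. For the reverse bound there are three cases.
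\begin{itemize}
\item If $t\ge3L$, then $\widehat\TP(t)\ge R(t)=\TP(t)$.
\item If $aL\le t<3L$, let $u$ be the smallest point of $\mathbb T\cup\{3L\}$ with $u\ge t$. The interval $(t,u]$ lies in one cell. By \eqref{S0},
\[
\widehat\TP(t)\ge\TP(u)-2s/N\ge\TP(t)-sN^{-1/3}-2s/N .
\]
\item If $t<aL$, then $\widehat\TP(t)\ge\widehat\TP(aL)$, and (E3) shows that at most a further $s/N$ is lost.
\end{itemize}
Hence $\sup_t|\widehat\TP(t)-\TP(t)|\le2sN^{-1/3}$ for large $p$. Since $\TP(0)=s$ almost surely and $0\le\widehat\TP\le\hat s$, \eqref{unif} follows. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\ms\delta=\sqrt n(\hat{\ms\Theta}\hat{\ms\Sigma}-\mb I)(\hat{\ms\beta}-\ms\beta)$, which is a function of $(\mb X,\mb y^{(1)})$. Then
\[
\sqrt n(\hat{\mb b}-\ms\beta)=n^{-1/2}\hat{\ms\Theta}\mb X^T(\mb y^{(2)}-\mb X\ms\beta)-\ms\delta .
\]
Given $(\mb X,\mb y^{(1)})$, we therefore have $\mb z\sim\mathcal N_p(\mb m,\mb K)$ with $m_j=(\sqrt n\beta_j-\delta_j)/(\sigma_2\hat{\ms\Omega}_{jj}^{1/2})$. The $\ms\Theta_{jj}$ are bounded away from zero and infinity, $\sigma_1/\sigma_2=N^{1/4}$, and $\sigma_2/\sigma\to1$. Lemma \ref{lem:lasso} gives
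\[
\max_{I_0}|m_j|=o_P(N^{1/4}),\qquad \min_{I_1}|m_j|\ge(1-o_P(1))\mu_{min}-o_P(N^{1/4}).
\]

By the same lemma, $\mb K$ is entrywise within $o_P(1)$ of the correlation matrix of $\ms\Theta$. The rows of the latter have bounded Euclidean norm, so each has a bounded number of entries above any fixed level. Hence $\rho(\mb K)=o_P(1)$.

Fix $r'\in(r^*(\eta),r)$ and a deterministic sequence $\bar\rho_p\to0$ with $P(\rho\le\bar\rho_p)\to1$. With probability tending to one, the conditional law of $\mb z$ meets the assumptions of Theorem \ref{thm:est} with $r'$ and $\rho\le\bar\rho_p$. That theorem holds along every sequence of such laws, hence uniformly over them. So \eqref{unif} and (E2) hold with unconditional probability tending to one.

On this event $0<t^*<\infty$ for large $p$. As $\widehat\FNP$ is non-decreasing,
\[
\FNP(t)\le\epsilon-N^{-1/4}+4N^{-1/3}\ \ (t<t^*),\qquad
\FNP(t)\ge\epsilon-N^{-1/4}-4N^{-1/3}\ \ (t>t^*).
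\]
The function $\FNP$ is right-continuous, and its jumps are at most $N^{-1/3}$ by (E2). This proves \eqref{control}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We construct two priors that the data cannot distinguish. The construction uses the duality between two-point lower bounds and linear estimation \cite{DL,PW}, which \cite{PW} also combines with complex analysis. It also uses moment matching, as in \cite{LNS,CV2}.

Take $\sigma=1$, and write $\beta_j=L\theta_j/\sqrt n$ and $s_*=p^{1-\eta}$. Let $\|\cdot\|$ denote the total variation norm of a signed measure. Put $a=\sqrt r$ and $\mathcal E=\{x\in\R:|x|\ge a\}$. Fix $a'\in(a,a^*)$, an integer $k\ge1/\alpha_1$, and distinct points $x_1,\dots,x_k\in[a,a']$. By Lagrange interpolation there are numbers $c_1,\dots,c_k$ such that
\[
\nu_0=\sum_{i=1}^kc_i\delta_{x_i}-\delta_0
\]
annihilates all polynomials of degree less than $k$. In particular $\sum c_i=1$.

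Let $w=\sum|c_i|$ and $W=(w+1/2)(1-\epsilon)/\epsilon$. Let $B$ be a measure on $\mathcal E$ with density proportional to $(1+x^2)^{-1}$. Take its mass $b>0$ so small that
\begin{equation}\label{fractions}
\frac{w+b}{w+W+b}<\epsilon<\frac{w+1}{w+W+b+1}.
\end{equation}
For $\tau>1$ let $\varphi$ be the $\mathcal N(0,1/(2N\tau))$ density. For a finitely supported signed measure $\nu$ with moments $M_l(\nu)$, define
\[
q_1(\nu)^2=\frac{s_*^2}{p}\sum_{l\ge k}\frac{(2N\tau)^l}{l!}M_l(\nu)^2,\qquad
q_2(\nu)^2=s_*\int\frac{(\nu*\varphi)^2}{B*\varphi}.
\]
The following lemma is proved in Appendix \ref{app:decomp}.

\begin{lemma}\label{lem:decomp}
For every $\tau>1$ close enough to one, $\nu_0=\nu_1+\nu_2+\nu_3$ for finitely supported signed measures, depending on $p$, with these properties: $\nu_1$ annihilates polynomials of degree less than $k$, $\nu_2(\R)=0$, $\nu_3$ is supported in $\mathcal E$, and $q_1(\nu_1)+q_2(\nu_2)+\|\nu_3\|\to0$.
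\end{lemma}

Fix such a $\tau$ with $\tau a'^2<r^*$. For $v\in[0,1]$ define
\[
G_v=B+W\delta_4+\sum_i(|c_i|+vc_i)\delta_{x_i}+|\nu_3|-v\nu_3,\qquad
\pi_v=\Big(1-\frac{s_*}p\|G_v\|\Big)\delta_0+\frac{s_*}pG_v .
\]
The measure $G_v$ is supported in $\mathcal E$, dominates $B$, and has mass $w+W+b+v+o(1)$. Let the $\theta_j$ be independent with law $\pi_v$, and put $C_1=w+W+b+2$. Then $s/s_*\to w+W+b+v$ in probability, and $P(\ms\beta\in\mathcal B_p)\to1$.

Since $s_*N=o(n)$, the standard bounds for inner products and largest singular values of Gaussian matrices, with a union bound, show that with probability tending to one
\begin{equation}\label{design}
\max_{i\ne j}|\hat{\ms\Sigma}_{ij}|\le s_*^{-1/2}=p^{-\alpha_1},\qquad
\hat{\ms\Sigma}_{J,J}\preceq\tau\mb I\ \text{ whenever }|J|\le C_1s_* .
\end{equation}
The next lemma is proved in Appendix \ref{app:tv}.

\begin{lemma}\label{lem:tv}
Let $Q_v$ be the marginal law of $\mb y$ given $\mb X$ under the prior $\pi_v^{\otimes p}$. Then $\|Q_1-Q_0\|\to0$ uniformly over designs satisfying \eqref{design}.
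\end{lemma}

The limits of $s/s_*$ under the two priors differ. For small $\delta$, an estimate with relative error at most $\delta$ would therefore identify the prior. By Lemma \ref{lem:tv}, the two error probabilities of any such test sum to at least $1-o(1)$. This proves (i).

For (ii), let $\hat I'=\hat I$ if $|\hat I|\le p^{1-r^*}$, and $\hat I'=\emptyset$ otherwise. Fix $r'\in(\tau a'^2,r^*)$ and a design satisfying \eqref{design}. Changing $\theta_j$ from $0$ to $x\in[a,a']$ gives a log-likelihood ratio that is normal under the new law, with mean $Nx^2\hat{\ms\Sigma}_{jj}\le N\tau a'^2$ and variance $O(N)$. Hence, uniformly in $j$ and $x$,
\[
P(j\in\hat I'\mid\theta_j=x)\le p^{r'}P(j\in\hat I'\mid\theta_j=0)+o(1).
\]
Under $\pi_1$, the expected number of $j\in\hat I'$ with $\theta_j\in[a,a']$ is consequently at most
\[
C\frac{s_*}p\big(p^{r'}E|\hat I'|+o(p)\big)=o(s_*).
\]
By \eqref{fractions}, for small $\delta$ and with probability tending to one, the effects in $[a,a']$ form a fraction at least $\epsilon+\delta$ of the non-zero ones. Thus $P(\FNP(\hat I')>\epsilon)\to1$. Since $\hat I$ controls FNP, it follows that $P(|\hat I|>p^{1-r^*})\to1$ under $\pi_1$.

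By Lemma \ref{lem:tv} the same holds under $\pi_0$. Under $\pi_0$, the fraction of non-zero $\theta_j$ equal to $4$ tends to $W/(w+W+b)$, which exceeds $1-\epsilon+\delta$ for small $\delta$ by \eqref{fractions}. Averaging over the prior produces the required sequence $\ms\beta$. \qed

\appendix
\section{Appendix}

\subsection{Debiased Lasso}\label{app:lasso}

The following conditions are those of \cite{JC}, where they are taken from \cite{JM}.
\begin{description}
\item[A1)] The rows of $\mb X$ are i.i.d.\ $\mathcal N_p(0,\ms\Sigma)$ with $\max_j\ms\Sigma_{jj}\le1$. The eigenvalues of $\ms\Sigma$ lie in a fixed interval $[C_{min},C_{max}]\subset(0,\infty)$. The absolute row sums of $(\ms\Sigma_{J,J})^{-1}$ are bounded uniformly over $|J|\le(32C_{max}/C_{min}+1)s$.
\item[A2)] The Lasso is tuned to the noise level of its response. Here $\hat{\ms\beta}$ minimizes $\|\mb y^{(1)}-\mb X\ms\beta\|_2^2/n+2\lambda\|\ms\beta\|_1$ with $\lambda=8\sigma_1\sqrt{N/n}$. The nodewise regressions \cite{vdG} use the penalty $\tilde\kappa\sqrt{N/n}$ for a sufficiently large constant $\tilde\kappa$.
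\item[A3)] $s=o(n/N^2)$, $s_{max}=o(n/N)$ and $\min(s,s_{max})=o(\sqrt n/N)$.
\end{description}

We use two published facts. The first is \cite[Theorem 3.13]{JM}, applied to $\mb y^{(1)}/\sigma_1$. The second concerns $\mb X$ only and comes from \cite[Theorems 2.2 and 2.4]{vdG}. They are also recorded as Lemmas A.1 and A.2 of \cite{JC}.

\begin{lemma}\label{lem:lasso}
Under A1)--A3),
\[
\|\sqrt n(\hat{\ms\Theta}\hat{\ms\Sigma}-\mb I)(\hat{\ms\beta}-\ms\beta)\|_\infty=o_P(\sigma_1)
\qquad\text{and}\qquad
\max_{i,j}|\hat{\ms\Omega}_{ij}-\ms\Theta_{ij}|=o_P(1).
\]
\end{lemma}

\subsection{Hermite Polynomials and Entire Functions}\label{app:hermite}

Let $\mb z\sim\mathcal N_p(\mb m,\mb K)$ and let $F\in\mathcal L$ be real. Mehler's expansion, which \cite{JC} applies to indicators, gives $EF(z_i)F(z_j)=\sum_l\mb K_{ij}^lc_l(m_i)c_l(m_j)$. If $|\mb K_{ij}|\le\rho$, this is at most $(\|F\|^2_{m_i,\rho}+\|F\|^2_{m_j,\rho})/2$. For all other pairs the same bound holds with $1$ in place of $\rho$. With $\rho=\rho(\mb K)$ we obtain, for any index set $I$,
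\begin{equation}\label{second}
E\Big(\sum_{j\in I}F(z_j)\Big)^2\le\sum_{j\in I}\big(D\|F\|^2_{m_j,1}+|I|\,\|F\|^2_{m_j,\rho}\big).
\end{equation}

We also need a form of the Bargmann transform \cite{Bar}. For $F\in\mathcal L$, the function $\mathsf BF(\zeta)=\int F(u)\phi(u-L\zeta)\,du$ is entire. The generating function of the Hermite polynomials shows that $\mathsf BF(x_0+w)=\sum_lc_l(Lx_0)(Lw)^l/\sqrt{l!}$ for real $x_0$. For measurable $g$ on $\CC$ define
\[
[g]_{x_0,\rho}^2=\frac{2N}{\pi\rho}\int_{\CC}|g(\zeta)|^2e^{-2N|\zeta-x_0|^2/\rho}\,dx\,dy .
\]
Integration in polar coordinates gives
\begin{equation}\label{fock}
\|F\|_{Lx_0,\rho}=[\mathsf BF]_{x_0,\rho}.
\end{equation}

Conversely, let $g$ be entire with $[g]_{x_0,1}<\infty$ for every real $x_0$. Its Taylor coefficients at $x_0$ define a function $F_{x_0}$ with $E|F_{x_0}(Lx_0+Z)|^2<\infty$ and $\mathsf BF_{x_0}=g$. The values of $g$ on the imaginary axis determine the Fourier transform of $F_{x_0}\phi$. So the $F_{x_0}$ agree almost everywhere, and $g=\mathsf BF$ for some $F\in\mathcal L$.

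Finally, we use H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}. If $\psi$ is subharmonic on $\CC$ and $\int|F|^2e^{-\psi}<\infty$, then $\bar\partial v_0=F$ has a locally square integrable solution with
\begin{equation}\label{hor}
\int_{\CC}|v_0|^2e^{-\psi}(1+|\zeta|^2)^{-2}\le C\int_{\CC}|F|^2e^{-\psi},
\end{equation}
where $C$ is an absolute constant.

\subsection{Proof of Lemma \ref{lem:H}}\label{app:H}

(a) The class contains the constant $-\alpha_0$. For $h\in\mathcal H_\eta$ and $Y>0$, the maximum principle in the strips $0<\pm y<Y$ gives
\begin{equation}\label{chord}
h(\zeta)\le|y|(Y^2+\alpha_1)/Y\qquad(|y|\le Y).
\end{equation}
Taking $Y=\max(|y|,1/2)$ and using $\alpha_1\le1/4$, we get $h\le|y|+y^2$. The upper semicontinuous regularization of $\sup_{h\in\mathcal H_\eta}h$ is subharmonic. It inherits this continuous bound, as well as (H2) and (H3). It is therefore the largest element. The last assertion is \eqref{chord} at the point $\zeta/\lambda$ with $Y=|y|$.

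(b) By maximality, $H$ is even in $x$ and in $y$. For $c>0$, replace $H(\zeta)$ on $\{x>c\}$ by $\max\{H(\zeta),H(2c-\bar\zeta)\}$. The new function is upper semicontinuous, dominates $H$, and equals $H$ on the line $x=c$. It therefore has the local sub-mean property on that line, and so is subharmonic. It satisfies (H1)--(H3) because $|2c-x|\le x$ for $x>c$. Maximality gives $H(2c-x+iy)\le H(x+iy)$ for $x>c$, which is monotonicity in $|x|$. Reflection in the line $y=c$ gives monotonicity in $|y|$ in the same way. The remaining claims follow from \eqref{rstar}.

(c) By (H2), the subharmonic function $h(\zeta)+\Re(\zeta-\sqrt\eta)^2$ is bounded above in the strip. It is at most $\alpha_1$ on both edges, since $\eta/2-\alpha_0=\alpha_1$. Apply the maximum principle.

(d) Condition (H3) follows from (H2) for $|x|\le\sqrt\eta/2$. It follows from (c), applied to $h(\pm\zeta)$, for $\sqrt\eta/2\le|x|\le\sqrt\eta$. So it holds everywhere. Let $M=\max_{[-a,a]}h$. If $M\ge0$, then $h-M$ belongs to $\mathcal H_\eta$ and vanishes at a point of $[-a,a]$, contrary to $a<a^*$. Hence (H1) holds on all of $\R$. \qed

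\subsection{Proof of Lemma \ref{lem:U}}\label{app:U}

On the simply connected domain $\mathcal D_0=\{x>0,\ x^2-y^2>A^2/2\}\setminus[A,\infty)$, put
\[
U(\zeta)=\Re\int_A^\zeta2\sqrt{A^2-w^2}\,dw,
\]
with the principal square root. Then $U_x-iU_y=2\sqrt{A^2-\zeta^2}$. The function extends continuously by $0$ to the slit $[A,\infty)$, across which $U_y$ jumps by $4\sqrt{x^2-A^2}\ge0$.

On the hyperbola $x^2-y^2=A^2/2$ we have $A^2-\zeta^2=\bar\zeta^2$, so $\nabla U=\nabla|\zeta|^2$ there. Also $U(A/\sqrt2)=A^2/2-\pi A^2/4=A^2/2-1$. Thus $U$ joins $|\zeta|^2-1$ in a $C^1$ manner along the hyperbola. Extend $U$ evenly in $x$, and by $|\zeta|^2-1$ between the two branches. Its distributional Laplacian is non-negative and its gradient grows at most linearly. On $\R$ it is negative for $|x|<A$ and zero elsewhere.

In $\mathcal D_0$, the numbers $\zeta^2$ and $A^2-\zeta^2$ have opposite imaginary parts, and the first has the larger real part. Since $(\Re\sqrt w)^2=(|w|+\Re w)/2$, we get $U_x\le2x$. Integrating horizontally from the hyperbola gives $U\le|\zeta|^2-1$.

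Let $h$ be any competitor. Then $h\le U$ outside $\mathcal D_0$ and its mirror image. Put $M=\max\{0,\max_{[A/\sqrt2,A]}(h-U)\}$. Each half $\mathcal D_0\cap\{\pm y>0\}$ lies in a sector of opening $\pi/4$, and $h-U\le C(1+|\zeta|^2)$. The Phragm\'en--Lindel\"of principle gives $h-U\le M$ in $\mathcal D_0$. If $M>0$, this maximum is attained inside $\mathcal D_0$. Then $h-U\equiv M$ there, which contradicts the boundary values. So $h\le U$ in $\mathcal D_0$, and likewise in its mirror image. \qed

\subsection{Proof of Lemma \ref{lem:V}}\label{app:V}

We use the classical hodograph method, in which the gradient of $V$ serves as the variable. For $\Re w>0$ let
\[
\Lambda(w)=-\frac2\pi(1+w\arctan w)=-w-\frac2\pi\int_0^1\frac{u^2\,du}{w^2+u^2},\qquad
\Gamma(w)=-\frac2\pi\{(w^2-1)\arctan w+w\}.
\]
Direct calculation gives $\Gamma'=2w\Lambda'$, and $\Gamma+\Lambda^2\to1$ as $w\to\infty$. Both $\arctan w$ and $w/(1+w^2)$ have positive real part, so $\Re\Lambda'<0$. Hence $\Lambda$ is injective on the half-plane, and $\Im\Lambda$ and $\Im w$ have opposite signs.

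Both functions continue analytically across the imaginary axis except at $\pm i$, where $\Re\Lambda\to+\infty$. Consider $w=-iy$. For $|y|<1$, $\Lambda$ covers the slit $[-2/\pi,\infty)$ twice and $\Re\Gamma=0$. For $|y|>1$,
\[
\Lambda=\ell(y)+iy,\qquad \Re\Gamma=y^2+1,\qquad\text{where }\ \ell(y)=\frac2\pi\int_0^1\frac{u^2\,du}{y^2-u^2}.
\]
The function $\ell$ decreases from $\infty$ to $0$ as $|y|$ increases from $1$. So $\Lambda$ maps the half-plane onto
\[
\mathcal D=\CC\setminus\big([-2/\pi,\infty)\cup\{|y|>1,\ x\ge\ell(y)\}\big).
\]
Define $V=\Re\Gamma\circ\Lambda^{-1}$ on $\mathcal D$, and as in (a) elsewhere. Then $V$ is continuous and even in $y$, and $V_x-iV_y=2w$ on $\mathcal D$. In particular, $V$ is $C^1$ across the curves $x=\ell(y)$. Taking $w>0$ proves (b).

At a point of $\mathcal D$ with $y>0$ we have $\Im w<0$. The integral formula then gives $\Im(\Lambda+w)<0$, that is, $V_y>2y$. So $V-y^2$ is non-decreasing in $|y|$. As $|y|\to\infty$, it tends to $1$ for $x>0$ by (a). For $x\le0$ we have $w\to\infty$, and it tends to $1-x^2$. This proves (c).

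It remains to check subharmonicity. Off the slit this follows from the $C^1$ matching. At interior points of the slit, $V=0$ and $V\ge0$ nearby by (c). The endpoint is a removable point because $V$ is continuous. \qed

\subsection{Proof of Lemma \ref{lem:filter}}\label{app:filter}

\emph{Step 1: a weight.} Fix $a^*<a_0<a_1<a_2<a$, and note that $a^*\ge\sqrt{\alpha_0}$ by (H2). Let $\lambda=a_0/a^*$ and $h_1(\zeta)=\sqrt\lambda\,H(\zeta/\lambda)$. By Lemma \ref{lem:H}, $h_1\ge0$ for $|x|>a_0$, and
\[
h_1\le\lambda^{-1/2}|\zeta|^2-\lambda^{1/2}\alpha_0,\qquad h_1\le\lambda^{-1/2}(y^2+\alpha_1),\qquad h_1\le|y|+y^2 .
\]
Let $\omega$ be a smooth function with values in $[0,1]$, supported in $|\zeta|<a_0$ and equal to one near $0$. For a large constant $C_2$, the function $h_2=\omega\log|\zeta|+C_2y^2$ is subharmonic and at most $C_2y^2$. Put
\[
h=h_1+\kappa(h_2+|y|),\qquad\tilde h=h+\kappa y^2 .
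\]
Then $h$ is subharmonic, $h\ge\kappa|y|$ for $|x|>a_0$, and $\tilde h(\zeta)\to-\infty$ as $\zeta\to0$. Using $|y|\le1+y^2$, fix $\kappa>0$ so small that
\begin{equation}\label{weight}
\tilde h\le(1-\kappa)|\zeta|^2-\alpha_0,\qquad\tilde h\le y^2+\alpha_1,\qquad\tilde h\le2|y|+2y^2 .
\end{equation}

\emph{Step 2: an entire function.} Let $\Psi=\mathsf B(\iota_t-\iota_{3L})$, and let $\Delta(x)$ be the distance from $|x|$ to $[a,3]$. The identity $|\phi(u-L\zeta)|=p^{y^2}\phi(u-Lx)$ and the Gaussian tail bound give
\begin{equation}\label{Psi}
|\Psi(\zeta)|\le p^{\,y^2-\Delta(x)^2}.
\end{equation}
Let $y_0=\min(\kappa,a-a_2)/3$. Fix a smooth function $\chi$ with values in $[0,1]$ that is supported in $\{a_1\le|x|\le5,\ |y|\le2y_0\}$ and equals one on $\{a_2\le|x|\le4,\ |y|\le y_0\}$. On the closure of $\{\chi\ne1\}$,
\begin{equation}\label{either}
|y|\ge y_0\quad\text{or}\quad\Delta(x)\ge3y_0 .
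\end{equation}
On the support of $\bar\partial\chi$ we also have $|y|\le2y_0$ and $h\ge3y_0|y|$. In either case of \eqref{either}, it follows that $|\Psi|p^{-h}\le p^{-y_0^2}$ there.

Apply \eqref{hor} with $\psi=2Nh$ and $F=e^{\zeta^2}\Psi\bar\partial\chi$, and set $v=e^{-\zeta^2}v_0$. Then $\bar\partial v=\Psi\bar\partial\chi$, so
\[
g=\chi\Psi-v
\]
is entire. Moreover $|v|^2e^{-4y^2}=|v_0|^2e^{-2|\zeta|^2}\le|v_0|^2(1+|\zeta|^2)^{-2}$. Once $N\kappa\ge2$, we get $\int|v|^2p^{-2\tilde h}\le Cp^{-2y_0^2}$. Consequently
\begin{equation}\label{v}
[v]^2_{x_0,\rho}\le\frac{CN}\rho\,p^{-2y_0^2+2\Xi(x_0,\rho)},\qquad
\Xi(x_0,\rho)=\sup_\zeta\{\tilde h(\zeta)-|\zeta-x_0|^2/\rho\}.
\end{equation}

\emph{Step 3: the four bounds.} Choose $d_0\in(0,a_1-a_0]$ such that $d_0^2\le\kappa y_0^2/2$ and $\tilde h\le-2$ for $|\zeta|\le2d_0$. For a small enough constant $\rho_0\le\min(1/4,a_0^2/2)$, we have
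\begin{align*}
\Xi(x_0,1)&\le-\alpha_0+y_0^2/2,&\Xi(x_0,\rho_0)&\le-2&&\text{for }|x_0|\le d_0,\\
\Xi(x_0,1)&\le\alpha_1,&\Xi(x_0,\rho_0)&\le y_0^2/2&&\text{for all }x_0\in\R.
\end{align*}
The first line uses the first bound in \eqref{weight}. It also uses $(1-\kappa)|\zeta|^2-|\zeta-x_0|^2\le x_0^2/\kappa$, and $|\zeta-x_0|\ge|\zeta|/2$ for $|\zeta|\ge2d_0$. The second line uses the other two bounds in \eqref{weight} and $|\zeta-x_0|\ge|y|$.

For $|x_0|\le d_0$, we have $|x-x_0|\ge a_0$ on the compact support of $\chi$. By \eqref{Psi},
\begin{equation}\label{near}
[\chi\Psi]^2_{x_0,\rho}\le CN\rho^{-1}p^{-2a_0^2/\rho}\qquad(0<\rho\le1),
\end{equation}
where $a_0^2>\alpha_0$. For any real $x_0$,
\begin{equation}\label{far}
[(1-\chi)\Psi]^2_{x_0,1}\le1,\qquad[(1-\chi)\Psi]^2_{x_0,\rho_0}\le2p^{-2y_0^2}.
\end{equation}
The first inequality follows from \eqref{fock}. For the second, \eqref{Psi} and \eqref{either} give $|\Psi|^2e^{-N|\zeta-x_0|^2/\rho_0}\le p^{-2y_0^2}$ where $\chi\ne1$, and the remaining Gaussian factor integrates to $2$.

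Since $g-\Psi=-(1-\chi)\Psi-v$, the norm $[g]_{x_0,1}$ is finite for every $x_0$. Thus $g=\mathsf Bf_0$ for some $f_0\in\mathcal L$. Put $f=\Re f_0+\iota_{3L}$. By \eqref{fock}, with $\mu=Lx_0$,
\[
\|f\|_{\mu,\rho}\le[\chi\Psi]_{x_0,\rho}+[v]_{x_0,\rho}+\|\iota_{3L}\|_{\mu,1},\qquad
\|f-\iota_t\|_{\mu,\rho}\le[(1-\chi)\Psi]_{x_0,\rho}+[v]_{x_0,\rho}.
\]
Here $\|\iota_{3L}\|^2_{\mu,1}\le p^{-4}$ for $|\mu|\le L$. Substitute \eqref{v}--\eqref{far}, and recall that $-2\alpha_0=1-2\eta$ and $2\alpha_1=1-\eta$. The four bounds follow for any positive $c<\min\{y_0^2,\,2(a_0^2-\alpha_0),\,1-\eta\}$. No constant depends on $t$. \qed

\subsection{Proof of Lemma \ref{lem:decomp}}\label{app:decomp}

Since $H(a')<0$, for $\tau$ close to one we have $c:=-H(a')-(\tau^2-1)\alpha_0>0$. For a bounded interval $I\subset\mathcal E$, Jensen's inequality gives
\begin{equation}\label{jensen}
\int\frac{\varphi(u-x)^2}{B*\varphi(u)}\,du\le\frac1{B(I)}\sup_{x'\in I}e^{2N\tau(x-x')^2}.
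\end{equation}
The left side is thus locally bounded in $x$, so $q_2$ is finite. For $x\in\mathcal E$ it is at most $CL(1+x^2)$, as one sees by taking $I\ni x$ of length $1/L$.

For a finitely supported $\nu$, let $q(\nu)$ be the infimum of $q_1(\nu_1)+q_2(\nu_2)+\|\nu_3\|$ over decompositions of the stated type. This is a finite seminorm. By the Hahn--Banach theorem there is a function $g:\R\to\R$ with $\int g\,d\nu_0=q(\nu_0)$ and $|\int g\,d\nu|\le q(\nu)$ for all $\nu$. We apply this bound to each type of measure in turn, using the Riesz representation theorem for the last two.
\begin{enumerate}
\item $|g|\le1$ on $\mathcal E$.
\item $g=P+g_1$, where $P$ is a polynomial of degree less than $k$ and
\[
g_1(\zeta)=\sum_{l\ge k}d_l\frac{(2N\tau)^{l/2}}{\sqrt{l!}}\zeta^l,\qquad\sum_ld_l^2\le s_*^2/p .
\]
So $g_1$ is entire, and $|g_1(\zeta)|\le p^{\tau|\zeta|^2-\alpha_0}$.
\item $g-f*\varphi$ is constant for some $f$ with $\int f^2\,(B*\varphi)\le s_*$. By \eqref{jensen} and the Cauchy--Schwarz inequality, $f*\varphi$ is entire, and $|f*\varphi(\zeta)|\le CL(1+|x|)p^{\tau y^2+\alpha_1}$ for $|x|\ge a$.
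\end{enumerate}
Let $M=1+\max_{[a,a']}|P|$, so that $|P(\zeta)|\le CM(1+|\zeta|)^k$. The two entire extensions of $g$ coincide. The constant in the third item is at most $1+|f*\varphi(a)|$ in absolute value. Therefore
\[
|g_1(x)|\le CM(1+|x|)^k\ \ (x\in\mathcal E),\qquad
|g_1(\zeta)|\le CML(1+|\zeta|)^kp^{\tau y^2+\alpha_1}\ \ (|x|\ge a).
\]
If $g_1\equiv0$, then $q(\nu_0)=0$. Otherwise consider the subharmonic function
\[
h(\zeta)=\frac1{\tau^2N}\log\frac{|g_1(\zeta)e^{-\zeta^2}|}M-(1-\tau^{-2})\alpha_0 .
\]
We have $(1+|\zeta|)^k|e^{-\zeta^2}|\le Ce^{2y^2}$. For large $p$, $h$ thus satisfies (H2) everywhere, and (H1) and (H3) for $|x|\ge a$. As $a<a^*<\sqrt\eta$, Lemma \ref{lem:H}(d) gives $h\le H$. In particular $h\le H(a')$ on $[0,a']$, so $|g_1|\le CMp^{-c}$ on that interval.

Since $P=g-g_1$, we obtain $M\le2+CMp^{-c}$, and so $M\le3$ for large $p$. Finally, $\nu_0$ annihilates $P$ and is supported in $[0,a']$. Hence $q(\nu_0)=\int g_1\,d\nu_0\le Cp^{-c}$. \qed

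\subsection{Proof of Lemma \ref{lem:tv}}\label{app:tv}

Let $P_{\ms\theta}$ be the law of $\mb y$ given $\mb X$ and $\ms\theta$. Write $\ms\theta^{j,x}$ for $\ms\theta$ with its $j$th entry replaced by $x$, and $J$ for the support of $\ms\theta$. Put $\nu=\nu_0-\nu_3=\nu_1+\nu_2$. This measure has total mass zero and bounded variation, and $d\pi_v/dv=(s_*/p)\nu$. Therefore
\[
\frac{dQ_v}{dv}=\frac{s_*}p\sum_{j=1}^pE\int P_{\ms\theta^{j,x}}\,d\nu(x),
\]
where $E$ averages over $\ms\theta\sim\pi_v^{\otimes p}$.

Insert the indicator of $|J\setminus\{j\}|\le C_1s_*-1$ in the $j$th term, and call the result $T(\nu)$. By Chernoff's bound, this changes the derivative by at most $Cs_*e^{-cs_*}$ in norm. By linearity, $T(\nu)=T(\nu_1)+T(\nu_2)$. Let $\vartheta=P(\theta_j\ne0)=s_*\|G_v\|/p$. The $j$th term does not involve $\theta_j$. We may thus also insert either $1_{\{j\notin J\}}/(1-\vartheta)$ or $1_{\{j\in J\}}/\vartheta$.

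For $T(\nu_1)$, insert the first factor and condition on $\ms\theta$. The density of $\sum_{j\notin J}\int P_{\ms\theta^{j,x}}d\nu_1(x)$ with respect to $P_{\ms\theta}$ has second moment
\[
\sum_{i,j\notin J}\iint e^{2Nxx'\hat{\ms\Sigma}_{ij}}\,d\nu_1(x)\,d\nu_1(x')
=\sum_{l\ge k}\frac{(2N)^l}{l!}M_l(\nu_1)^2\sum_{i,j\notin J}\hat{\ms\Sigma}_{ij}^{\,l}.
\]
By \eqref{design} and $k\alpha_1\ge1$, the inner sum is at most $p\tau^l+p^{2-l\alpha_1}\le2p\tau^l$. Hence $\|T(\nu_1)\|\le Cq_1(\nu_1)$.

For $T(\nu_2)$, insert the second factor and condition on $J$, which now has at most $C_1s_*$ elements. The entries of $\ms\theta_J$ are independent with law $\bar G=G_v/\|G_v\|$. By \eqref{design}, $\mb y$ can be generated in two stages. First add independent noise with density $\varphi$ to each entry of $\ms\theta_J$, obtaining $\mb u$. Then draw
\[
\mb y\sim\mathcal N_n\big(Ln^{-1/2}\mb X_J\mb u,\ \mb I-\mb X_J\mb X_J^T/(n\tau)\big).
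\]
The second stage is a Markov kernel, so it does not increase total variation. After the first stage, the signed measure in question has density $\sum_{j\in J}(\nu_2*\varphi)(u_j)/(\bar G*\varphi)(u_j)$ with respect to $(\bar G*\varphi)^{\otimes J}$. The summands are independent, and they are centred because $\nu_2(\R)=0$. Since $G_v\ge B$,
\[
\|T(\nu_2)\|\le\frac1{\|G_v\|}\Big(C_1s_*\int\frac{(\nu_2*\varphi)^2}{\bar G*\varphi}\Big)^{1/2}\le Cq_2(\nu_2).
\]
All bounds are uniform in $v$. Integrate over $[0,1]$ and apply Lemma \ref{lem:decomp}. \qed

\end{document}
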